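\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}

\title{Menger spaces and $K$-analytic remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the problem, posed by Tall and Tokg\"oz, of whether co-analytic Menger spaces are consistently $\sigma$-compact when metrizability is not assumed. We show that:
(1) All Menger spaces with an analytic remainder are $\sigma$-compact if and only if $\omega_1<\bb$ and $\omega_1^{L[a]}<\omega_1$ for every real $a$.
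(2) Martin's Maximum implies that all Menger spaces with a $K$-analytic remainder are $\sigma$-compact, whereas projective determinacy does not.
(3) The $\sigma$-compactness of all such spaces is equiconsistent with an inaccessible cardinal.
\end{abstract}

\maketitle

\section{Co-analytic spaces}

All spaces are Tychonoff. Three weakenings of $\sigma$-compactness will concern us.

\begin{defin}[Hurewicz \cite{hur}]
A space $X$ is \emph{Menger} (resp. \emph{Hurewicz}) if, given open covers $\mathcal U_n$ of $X$ for $n\in\omega$, one can find finite $\mathcal F_n\subseteq\mathcal U_n$ such that each point of $X$ lies in $\bigcup\mathcal F_n$ for some $n$ (resp. for all but finitely many $n$).
\end{defin}

\begin{defin}
A space is \emph{projectively $\sigma$-compact} if all of its separable metrizable continuous images are $\sigma$-compact.
\end{defin}

Lindel\"of projectively $\sigma$-compact spaces are Hurewicz (see \cite[Section 3]{tall}), Hurewicz spaces are Menger, and Menger spaces are Lindel\"of. The Menger property is preserved by closed subspaces, continuous images, countable unions and perfect preimages.

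Menger sets of reals need not be $\sigma$-compact, but sufficiently definable ones are. Outside Polish spaces, definability is expressed by the following notions.

\begin{defin}[see \cite{rj}]
A space $Y$ is \emph{analytic} if it is empty or a continuous image of $\omega^\omega$. It is \emph{$K$-analytic} if $Y=\bigcup_{h\in\omega^\omega}\Phi(h)$, where each $\Phi(h)$ is compact and $\Phi$ is upper semicontinuous, i.e. $\{h:\Phi(h)\subseteq U\}$ is open for every open $U\subseteq Y$.
\end{defin}

Analytic spaces are $K$-analytic and hereditarily Lindel\"of. $K$-analytic spaces are Lindel\"of, and their metrizable continuous images are analytic \cite{rj}.

\begin{thm}[Hurewicz \cite{hur}, Arhangel'ski\u{\i} \cite{arh86}]
Analytic Menger spaces are $\sigma$-compact.
\end{thm}

For complements of analytic sets of reals the situation is also understood. We say that \emph{$\omega_1$ is inaccessible to reals}, abbreviated IR, if $\omega_1^{L[a]}<\omega_1$ for every $a\subseteq\omega$. This implies that $\omega_1$ is inaccessible in $L$.

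\begin{thm}[Tall-Todorcevic-Tokg\"oz \cite{ttt}]
\label{ttt}
The following are equivalent: $\mathrm{IR}$; every co-analytic Menger subset of $\mathbb R$ is $\sigma$-compact; every co-analytic Hurewicz subset of $\mathbb R$ is $\sigma$-compact.
\end{thm}

Under IR the same conclusion holds for co-analytic subsets of any compact metrizable space, as one sees by taking preimages under a continuous surjection from the Cantor set.

A \emph{remainder} of $X$ is a space $K\setminus X$, where $K$ is a compactification of $X$.

\begin{defin}[cf. \cite{tt,ot}]
A space is \emph{co-analytic} if it has an analytic remainder, and \emph{co-$K$-analytic} if it has a $K$-analytic remainder.\footnote{The second property does not depend on the compactification, but the first does. In \cite{tt,tall} the first is worded in terms of $\beta X$, although the examples given there use other compactifications. Read literally, that wording excludes every non-compact Lindel\"of space $X$, since $\beta X\setminus X$ then contains a copy of $\beta\omega\setminus\omega$. We treat both natural readings.}
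\end{defin}

Co-analytic sets of reals are clearly co-analytic spaces. The next problem is raised in \cite[Section 3 and Question 4]{tt} and again in \cite[Problem 2]{tall}.

\begin{prob}[Tall-Tokg\"oz \cite{tt}]
\label{main?}
Is it consistent, relative to large cardinals, that every co-analytic Menger space is $\sigma$-compact?
\end{prob}

Co-analytic determinacy is known to give $\sigma$-compactness under additional assumptions on the space: that it is a $p$-space, a $\Sigma$-space or a topological group, or that its closed sets are $G_\delta$ \cite{tt,tall}. I. Ongay-Valverde and F. Tall obtained the first and the last of these cases for co-$K$-analytic spaces \cite[7.7 and 7.8]{ot}. Two related questions appear as Problems 4 and 5 of \cite{tall}.

\begin{prob}[Tall \cite{tall}]
\label{hur?}
Does co-analytic determinacy imply that every co-analytic Hurewicz space is $\sigma$-compact?
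\end{prob}

\begin{prob}[Tall \cite{tall}]
\label{proj?}
Is every Lindel\"of, projectively $\sigma$-compact, co-analytic space $\sigma$-compact?
\end{prob}

The answers involve $\bb$, the least size of a subset of $\omega^\omega$ that is unbounded in the order $\le^*$ of eventual dominance. We will prove that:
\begin{itemize}
\item[$\cdot$] the statement in Problem \ref{main?} is equivalent to $\mathrm{IR}+\omega_1<\bb$ (Theorem \ref{exact});
\item[$\cdot$] even for co-$K$-analytic spaces, that statement follows from Martin's Maximum (Corollary \ref{mm}) and is equiconsistent with an inaccessible cardinal (Theorem \ref{equicon});
\item[$\cdot$] the answer to Problem \ref{hur?} is negative (Example \ref{ex});
\item[$\cdot$] the answer to Problem \ref{proj?} is positive exactly when $\omega_1<\bb$ (Corollary \ref{projexact}).
\end{itemize}

\section{Countable separation}

Until Theorem \ref{dagger-sep}, unless otherwise stated, $K$ is a compact space partitioned into a Lindel\"of subspace $X$ and a $K$-analytic subspace $Y$. Neither is required to be dense. We fix an upper semicontinuous compact-valued $\Phi$ with $Y=\bigcup_h\Phi(h)$. For $s\in\omega^{<\omega}$, let $[s]=\{h\in\omega^\omega:s\subseteq h\}$, and let $F_s$ be the closure in $K$ of $\bigcup_{h\in[s]}\Phi(h)$. By upper semicontinuity and the normality of $K$, every closed $C\subseteq K$ satisfies
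\begin{equation}
\label{usc}
C\cap\Phi(h)=\emptyset\quad\Longrightarrow\quad C\cap F_{h\res n}=\emptyset\text{ for some }n\in\omega.
\end{equation}

\begin{defin}
The sets $X$ and $Y$ are \emph{countably separated} if there is a continuous $\pi:K\to[0,1]^\omega$ with $\pi[X]\cap\pi[Y]=\emptyset$.
\end{defin}

This property reduces our problems to the metrizable case, in the same way as for $p$-spaces in \cite{tt,ot}.

\begin{prop}
\label{reduce}
If $X$ and $Y$ are countably separated, then $X$ maps perfectly onto a co-analytic subset of $[0,1]^\omega$. In that case $X$ is $\sigma$-compact, provided that either $X$ is projectively $\sigma$-compact, or $X$ is Menger and $\mathrm{IR}$ holds.
\end{prop}

\begin{proof}
The set $\pi[Y]$ is analytic, so $\pi[X]=\pi[K]\setminus\pi[Y]$ is co-analytic. As $X=\pi^{-1}[\pi[X]]$, the map $\pi\res X:X\to\pi[X]$ is perfect. Each of the two extra assumptions makes $\pi[X]$ $\sigma$-compact, the second one by Theorem \ref{ttt}. Then $X$ is $\sigma$-compact too.
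\end{proof}

\begin{defin}
For a family $\CC$ of closed subsets of $K$ and a point $x\in K$, put $\CC(x)=\bigcap\{C\in\CC\cup\{K\}:x\in C\}$. We say that $\CC$ \emph{captures} $x$ if $\CC(x)\subseteq X$.
\end{defin}

The next lemma is a form of Arhangel'ski\u{\i}'s theorem \cite{arh13} that a Lindel\"of $\Sigma$-space with a Lindel\"of $\Sigma$ remainder is a $p$-space.

\begin{lemma}
\label{capture}
If some countable family of closed sets captures every point of $X$, then $X$ and $Y$ are countably separated.
\end{lemma}

\begin{proof}
We may assume that the family $\CC$ in question contains $K$ and is closed under finite intersections. For each pair $(C,s)\in\CC\times\omega^{<\omega}$ with $C\cap F_s=\emptyset$, take a continuous function $K\to[0,1]$ equal to $0$ on $C$ and to $1$ on $F_s$. Let $\pi:K\to[0,1]^\omega$ be a continuous map having all these functions among its coordinates.

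Let $x\in X$ and $y\in\Phi(h)$. Since $\CC(x)\cap\Phi(h)=\emptyset$, compactness gives $C\in\CC$ with $x\in C$ and $C\cap\Phi(h)=\emptyset$. By \eqref{usc}, $C$ misses some $F_{h\res n}$. This last set contains $y$, so $\pi(x)\ne\pi(y)$.
\end{proof}

\begin{lemma}
\label{families}
Let $L\subseteq K$ be Lindel\"of and $H\subseteq\omega^\omega$ be $\sigma$-compact, with $L\cap\Phi(h)=\emptyset$ for all $h\in H$. There is a countable family $\DD[L,H]$ of closed subsets of $K$ such that, for all $z\in L$ and $h\in H$, some $D\in\DD[L,H]$ and $n\in\omega$ satisfy $z\in\operatorname{int}D$ and $D\cap F_{h\res n}=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{usc} and regularity, $L\times H$ is covered by the open sets $\operatorname{int}D\times[s]$ with $D$ closed and $D\cap F_s=\emptyset$. As $L\times H$ is Lindel\"of, countably many of them suffice.
\end{proof}

If $X\times\omega^\omega$ is Lindel\"of, the same proof works for $L=X$ and $H=\omega^\omega$, and Lemma \ref{capture} applies. So countable separation can fail only if $X$ is a \emph{Michael space}, i.e. a Lindel\"of space whose product with $\omega^\omega$ is not Lindel\"of. The consistency of countable separation therefore also follows from the recent preprint \cite{nomichael}, according to which Michael spaces consistently do not exist. We do not use that result. Indeed, Michael spaces exist whenever $\mathfrak d=\mathrm{cov}(\mathcal M)$ \cite{moore}, and this equality holds both under Martin's Maximum and in the model of Section \ref{section.hechler}.

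For $g\in\omega^\omega$ and $x\in X$, write
\[
\DD_g=\DD[X,\{h:h\le^*g\}]\quad\text{and}\quad A_g(x)=\{s\in\omega^{<\omega}:\DD_g(x)\cap F_s=\emptyset\}.
\]
Then
\begin{equation}
\label{dom}
h\le^*g\quad\Longrightarrow\quad h\res n\in A_g(x)\text{ for some }n\in\omega.
\end{equation}
For $f\in\omega^\omega$, let $L_f=K\setminus\Phi(f)$ if this space is Lindel\"of, and let $L_f=X$ otherwise. In both cases $L_f$ is Lindel\"of, includes $X$ and misses $\Phi(f)$.

Our main tool says that a failure of countable separation is already visible on $\aleph_1$ points.

\begin{defin}
Let $(x_\alpha,f_\alpha)_{\alpha<\omega_1}$ be a sequence in $X\times\omega^\omega$, and let $\CC$ be a family of closed subsets of $K$. An ordinal $\beta<\omega_1$ is \emph{typical for $\CC$} if the set
\[
T(\beta,\CC',n)=\{\alpha<\omega_1:x_\alpha\in\CC'(x_\beta)\text{ and }f_\alpha\res n=f_\beta\res n\}
\]
is uncountable for all finite $\CC'\subseteq\CC$ and all $n\in\omega$.
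\end{defin}

If $\CC$ is countable, then all but countably many $\beta$ are typical for $\CC$. This is because only countably many distinct sets have the form $T(\beta,\CC',n)$, and an ordinal that is not typical belongs to one of them which is countable.

\begin{lemma}
\label{sequence}
If $X$ and $Y$ are not countably separated, then there is a sequence $(x_\alpha,f_\alpha)_{\alpha<\omega_1}$ in $X\times\omega^\omega$ with the following property: whenever $\beta$ is typical for a family $\CC$ of closed sets, $\CC(x_\beta)\not\subseteq L_{f_\beta}$; in particular, $\CC$ does not capture $x_\beta$.
\end{lemma}

\begin{proof}
We proceed by recursion. At stage $\alpha$, the family $\mathcal E_\alpha=\bigcup_{\beta<\alpha}\DD[L_{f_\beta},\{f_\beta\}]$ is countable. By Lemma \ref{capture} it fails to capture some $x_\alpha\in X$, so we can choose $f_\alpha$ with
\begin{equation}
\label{choice}
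\mathcal E_\alpha(x_\alpha)\cap\Phi(f_\alpha)\ne\emptyset.
\end{equation}

Let $\beta$ be typical for $\CC$. The closures in $K$ of the sets
\[
\{x_\alpha:\alpha>\beta,\ \alpha\in T(\beta,\CC',n)\}\qquad(\CC'\subseteq\CC\text{ finite},\ n\in\omega)
\]
are nonempty and form a downward directed family. Hence they have a common point $z$. Since the members of $\CC$ are closed, $z\in\CC(x_\beta)$.

Suppose that $z\in L_{f_\beta}$. Take $D\in\DD[L_{f_\beta},\{f_\beta\}]$ and $n$ with $z\in\operatorname{int}D$ and $D\cap F_{f_\beta\res n}=\emptyset$. By the choice of $z$, some $\alpha>\beta$ satisfies $x_\alpha\in D$ and $f_\alpha\res n=f_\beta\res n$. As $D\in\mathcal E_\alpha$, we get $\mathcal E_\alpha(x_\alpha)\subseteq D$, while $\Phi(f_\alpha)\subseteq F_{f_\beta\res n}$. This contradicts \eqref{choice}.
\end{proof}

We now bound the $\aleph_1$ parameters $f_\alpha$ by a single function, a device used for $K$-analytic spaces by D. Fremlin \cite{fremlin}.

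\begin{thm}
\label{gdelta-sep}
Assume $\omega_1<\bb$. If every compact subset of $Y$ is $G_\delta$ in $Y$ (in particular, if $Y$ is analytic), then $X$ and $Y$ are countably separated.
\end{thm}

\begin{proof}
For each $f$, the set $Y\setminus\Phi(f)$ is $F_\sigma$ in $Y$, hence Lindel\"of. Its union with $X$ is Lindel\"of too, so $L_f=K\setminus\Phi(f)$.

Suppose that the conclusion fails, and take the sequence given by Lemma \ref{sequence}. Choose $g$ with $f_\alpha\le^*g$ for all $\alpha<\omega_1$, and then $\beta$ typical for the countable family $\DD_g$. By \eqref{dom}, $\DD_g(x_\beta)$ misses $\Phi(f_\beta)$. Thus $\DD_g(x_\beta)\subseteq L_{f_\beta}$, a contradiction.
\end{proof}

\begin{thm}
\label{exact}
The following statements are equivalent:
\begin{itemize}
\item[$(a)$] $\omega_1<\bb$ and $\omega_1$ is inaccessible to reals;
\item[$(b)$] every co-analytic Menger space is $\sigma$-compact;
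\item[$(c)$] every co-analytic Hurewicz space is $\sigma$-compact.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{gdelta-sep} and Proposition \ref{reduce} give $(a)\to(b)$, and $(b)\to(c)$ is trivial. Finally, $(c)$ implies IR by Theorem \ref{ttt}, and it implies $\omega_1<\bb$ by Example \ref{ex}.
\end{proof}

\begin{corol}
\label{projexact}
All Lindel\"of, projectively $\sigma$-compact, co-analytic spaces are $\sigma$-compact if and only if $\omega_1<\bb$.
\end{corol}

\begin{proof}
Combine Theorem \ref{gdelta-sep} with Proposition \ref{reduce} for one direction, and use Example \ref{ex} for the other.
\end{proof}

For an arbitrary $K$-analytic $Y$ we may have $L_f=X$. Then it is not enough to separate $x_\beta$ from $\Phi(f_\beta)$: we must separate it from all of $Y$. To do so we dominate repeatedly, until the sets $A_g(x_\beta)$ give nothing new. Given functions $g_\eta$ for $\eta\in J$, write $\CC_J=\bigcup_{\eta\in J}\DD_{g_\eta}$.

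\begin{lemma}
\label{iterate}
Let $(x_\alpha)_{\alpha<\omega_1}$ be a sequence in $X$, and let $\kappa$ be a cardinal with $\omega_1<\kappa\le\bb$. For each $\xi<\kappa$, let $\JJ_\xi$ be a family of fewer than $\kappa$ subsets of $\xi$. There is a sequence $(g_\xi)_{\xi<\kappa}$ in $\omega^\omega$ such that, for all $\xi<\kappa$, $J\in\JJ_\xi$ and $\alpha<\omega_1$,
\[
A_{g_\xi}(x_\alpha)\subseteq\bigcup_{\eta\in J}A_{g_\eta}(x_\alpha)\quad\Longrightarrow\quad\CC_J\text{ captures }x_\alpha.
\]
\end{lemma}

\begin{proof}
Suppose that $g_\eta$ is defined for $\eta<\xi$. For each $(J,\alpha)\in\JJ_\xi\times\omega_1$ such that $\CC_J$ does not capture $x_\alpha$, choose $h_{J,\alpha}$ with $\CC_J(x_\alpha)\cap\Phi(h_{J,\alpha})\neq\emptyset$. There are fewer than $\bb$ such functions; let $g_\xi$ be a $\le^*$-bound for them.

Consider one of these pairs $(J,\alpha)$. By \eqref{dom}, some initial segment $s$ of $h_{J,\alpha}$ belongs to $A_{g_\xi}(x_\alpha)$. On the other hand, for $\eta\in J$ we have
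\[
\DD_{g_\eta}(x_\alpha)\cap F_s\supseteq\CC_J(x_\alpha)\cap\Phi(h_{J,\alpha})\ne\emptyset,
\]
so $s\notin A_{g_\eta}(x_\alpha)$.
\end{proof}

We use \emph{Chang's Conjecture} (CC) in the following standard form: for every sufficiently large regular $\theta$ and every $p\in H_\theta$, there is $M\prec H_\theta$ such that $p\in M$, $M\cap\omega_1$ is countable and $M\cap\omega_2$ is uncountable. Martin's Maximum (MM) implies both CC and $\bb=\omega_2$ \cite{fms}.

\begin{thm}
\label{cc-sep}
If $\mathrm{CC}$ holds and $\omega_1<\bb$, then $X$ and $Y$ are countably separated.
\end{thm}

\begin{proof}
Otherwise, take $(x_\alpha,f_\alpha)_{\alpha<\omega_1}$ from Lemma \ref{sequence}. For $0<\xi<\omega_2$, fix a surjection $e_\xi:\omega_1\to\xi$ and put $\JJ_\xi=\{e_\xi[\alpha]:\alpha<\omega_1\}$; put also $\JJ_0=\emptyset$. Let $(g_\xi)_{\xi<\omega_2}$ be given by Lemma \ref{iterate}. Take $M$ as in CC containing $K$ and the sequences $(x_\alpha,f_\alpha)_\alpha$, $(e_\xi)_\xi$ and $(\DD_{g_\xi})_\xi$. Let $\delta$ be the countable ordinal $M\cap\omega_1$.

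The sets $A_{g_\xi}(x_\delta)$ are subsets of the countable set $\omega^{<\omega}$, and $M\cap\omega_2$ is uncountable. Hence some nonzero $\xi\in M\cap\omega_2$ satisfies
\[
A_{g_\xi}(x_\delta)\subseteq\bigcup_{\eta\in M\cap\xi}A_{g_\eta}(x_\delta).
\]
By elementarity, $J=M\cap\xi$ equals $e_\xi[\delta]$, so $J\in\JJ_\xi$. Therefore $\CC_J$ captures $x_\delta$.

For $\eta\in J$, the family $\DD_{g_\eta}$ is a countable element of $M$; thus $\CC_J\subseteq M$. It follows that, for finite $\CC'\subseteq\CC_J$ and $n\in\omega$, both $\CC'(x_\delta)$ and $f_\delta\res n$ are in $M$, and hence so is $T(\delta,\CC',n)$. This set contains $\delta\notin M$, so it is uncountable. We have shown that $\delta$ is typical for $\CC_J$, which contradicts Lemma \ref{sequence}.
\end{proof}

\begin{corol}
\label{mm}
If $\mathrm{CC}$ holds and $\omega_1<\bb$ (in particular, under $\mathrm{MM}$), then every co-$K$-analytic Menger space is $\sigma$-compact.
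\end{corol}

\begin{proof}
In view of Theorem \ref{cc-sep} and Proposition \ref{reduce}, we only need the well-known fact that CC implies IR. Given $a\subseteq\omega$, take $M\ni a$ as in CC and let $\delta=M\cap\omega_1$. The transitive collapse of $M\cap L_{\omega_2}[a]$ is $L_\mu[a]$ for some $\mu\ge\omega_1$, and $\delta$ is uncountable in it. Every function $\omega\to\delta$ in $L[a]$ belongs to $L_{\omega_1}[a]$, so $\omega_1^{L[a]}\le\delta$.
\end{proof}

When $\bb$ is larger, CC can be traded for a principle that has no large cardinal strength:
\begin{quote}
$(\dagger)$\quad For every sequence $(B_\xi)_{\xi<\omega_3}$ of subsets of $\omega_1$, there are $\xi<\omega_3$ and a countable $J\subseteq\xi$ such that $B_\xi\subseteq\bigcup_{\eta\in J}B_\eta$.
\end{quote}

\begin{thm}
\label{dagger-sep}
If $(\dagger)$ holds and $\omega_2<\bb$, then $X$ and $Y$ are countably separated.
\end{thm}

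\begin{proof}
Otherwise, take $(x_\alpha,f_\alpha)_{\alpha<\omega_1}$ from Lemma \ref{sequence}. The family $[\omega_2]^{\le\aleph_0}$ has cofinality $\aleph_2$ under inclusion, so for each $\xi<\omega_3$ we can fix a cofinal $\JJ_\xi\subseteq[\xi]^{\le\aleph_0}$ of size at most $\aleph_2$. Let $(g_\xi)_{\xi<\omega_3}$ be given by Lemma \ref{iterate}. Identifying $\omega_1\times\omega^{<\omega}$ with $\omega_1$, apply $(\dagger)$ to the sets
\[
B_\xi=\{(\alpha,s):s\in A_{g_\xi}(x_\alpha)\}.
\]
We obtain $\xi$ and $J$, and by enlarging $J$ we may assume that $J\in\JJ_\xi$. Then $\CC_J$ captures every $x_\alpha$. But $\CC_J$ is countable, so some $\beta$ is typical for it. This contradicts Lemma \ref{sequence}.
\end{proof}

Note that the Menger property played no role in Theorems \ref{cc-sep} and \ref{dagger-sep}. Under the hypotheses of either one, every Lindel\"of co-$K$-analytic space is a perfect preimage of a co-analytic subset of $[0,1]^\omega$.

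\section{Hechler reals}
\label{section.hechler}

Our next task is to obtain $(\dagger)$, $\omega_2<\bb$ and IR together from one inaccessible cardinal.

\emph{Hechler forcing} is the set $\omega\times\omega^\omega$, where $(n',f')\le(n,f)$ if $n'\ge n$, $f'\res n=f\res n$ and $f'\ge f$ pointwise. We code its conditions by subsets of $\omega$, via a fixed arithmetically definable surjection from $\mathcal P(\omega)$. Let $\PP_\xi$ be its finite support iteration of length $\xi$, presented as follows. A \emph{simple $\PP_\zeta$-name} is a partial function $\tau$ from $\omega\times\omega$ to $\PP_\zeta$; its value under a generic filter $G$ is $\{k:\exists i\ \tau(k,i)\in G\}$. A condition in $\PP_\xi$ is a function $p$, defined on a finite subset of $\xi$, such that each $p(\zeta)$ is a simple $\PP_\zeta$-name. We put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q\res\zeta\Vdash q(\zeta)\le p(\zeta)$ for all $\zeta\in\operatorname{dom}p$.

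Each $\PP_\xi$ is ccc, so every subset of $\omega$ in the extension has a simple name.

\begin{prop}
\label{dagger}
Under $\mathrm{GCH}$, the poset $\PP_{\omega_3}$ forces $(\dagger)$ and $\omega_2<\bb$.
\end{prop}

\begin{proof}
Any $\aleph_2$ elements of $\omega^\omega$ in the extension appear by some intermediate stage, and are dominated by the next Hechler real. So $\omega_2<\bb$ is forced.

Let $(\dot B_\xi)_{\xi<\omega_3}$ be names for subsets of $\omega_1$. For $\xi<\omega_3$ and $\alpha<\omega_1$, choose a countable $R_{\xi,\alpha}\subseteq\PP_{\omega_3}$ such that it is forced that $\alpha\in\dot B_\xi$ if and only if the generic filter meets $R_{\xi,\alpha}$. Put
\[
S_\xi=\{(\alpha,p\res\xi):\alpha<\omega_1,\ p\in R_{\xi,\alpha}\}.
\]
If $\operatorname{cf}\xi=\omega_2$, then $S_\xi\subseteq\omega_1\times\PP_\gamma$ for some $\gamma<\xi$. By Fodor's Lemma, a single $\gamma$ works for stationarily many $\xi$. By GCH, $|\PP_\gamma|\le\aleph_2$, and $\omega_1\times\PP_\gamma$ has at most $\aleph_2$ subsets of size at most $\aleph_1$. Hence $\xi\mapsto S_\xi$ is constant on an unbounded set $E\subseteq\omega_3$.

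Pick $\xi_0<\xi_1<\dots$ in $E$ with $\bigcup_{\alpha<\omega_1}R_{\xi_n,\alpha}\subseteq\PP_{\xi_{n+1}}$ for all $n\in\omega$, and pick $\xi\in E$ above all of them. We claim that $\dot B_\xi\subseteq\bigcup_n\dot B_{\xi_n}$ is forced.

Let $q$ force $\alpha\in\dot B_\xi$. By extending $q$, we may assume that $q\le p$ for some $p\in R_{\xi,\alpha}$. Choose $n$ such that $\operatorname{dom}q$ misses the interval $[\xi_n,\xi_{n+1})$. Since $S_{\xi_n}=S_\xi$, there is $p'\in R_{\xi_n,\alpha}$ with $p'\res\xi_n=p\res\xi$. Then $q\res\xi_n\le p'\res\xi_n$ and $\operatorname{dom}p'\subseteq\xi_{n+1}$. So $q\cup(p'\res[\xi_n,\xi_{n+1}))$ extends both $q$ and $p'$, and it forces $\alpha\in\dot B_{\xi_n}$.
\end{proof}

To preserve IR we use a standard property of iterations of Souslin ccc forcings.

\begin{lemma}[Judah-Shelah \cite{js}]
\label{souslin}
Let $N\subseteq V$ be an inner model of $\mathrm{ZFC}$, and let $\PP^N_\xi$ be the iteration as computed in $N$. If $G$ is $\PP_\xi$-generic over $V$, then $G\cap N$ is $\PP_\xi^N$-generic over $N$.
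\end{lemma}

In our presentation $\PP^N_\xi=\PP_\xi\cap N$ as sets, and the lemma is proved by induction on $\xi$. Successor steps use the fact that being a maximal antichain of Hechler forcing is a $\Pi^1_1$ property of a countable set, hence absolute. At a limit $\xi$, let $D\in N$ be dense in $\PP^N_\xi$, and let $p\in\PP_\zeta$ with $\zeta<\xi$. By the induction hypothesis, $p$ is compatible with $q\res\zeta$ for some $q\in D$, and therefore with $q$.

\begin{thm}
\label{equicon}
The following statements are equiconsistent over $\mathrm{ZFC}$:
\begin{itemize}
\item[$(a)$] there is an inaccessible cardinal;
\item[$(b)$] every co-$K$-analytic Menger space is $\sigma$-compact;
\item[$(c)$] every co-analytic Menger space is $\sigma$-compact.
\end{itemize}
\end{thm}

\begin{proof}
Statement $(b)$ implies $(c)$, which implies IR and hence that $(a)$ holds in $L$.

Conversely, let $W$ be a model of GCH in which $\lambda$ is inaccessible. Let $V$ be an extension of $W$ by the L\'evy collapse $\mathrm{Col}(\omega,{<}\lambda)$, and for $\gamma<\lambda$ let $W_\gamma$ be the intermediate extension by $\mathrm{Col}(\omega,{<}\gamma)$. Then $V$ satisfies GCH, $\omega_1^V=\lambda$, and $\omega_1^{W_\gamma}<\lambda$ for all $\gamma<\lambda$. Moreover, by the $\lambda$-chain condition, $\bigcup_{\gamma<\lambda}W_\gamma$ is closed under $\omega$-sequences in $V$.

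Put $\kappa=\omega_3^V$, and let $G$ be $\PP_\kappa$-generic over $V$. By Proposition \ref{dagger}, Theorem \ref{dagger-sep} and Proposition \ref{reduce}, statement $(b)$ holds in $V[G]$ as soon as IR does.

The closure property above shows, by induction on $\xi\le\kappa$, that every condition in $\PP_\xi$ and every simple $\PP_\xi$-name lies in some $W_\gamma$. So each $a\subseteq\omega$ in $V[G]$ has a simple name in some $N=W_\gamma$, and then $a\in N[G\cap N]$. By Lemma \ref{souslin}, this model is a ccc extension of $N$. Consequently
\[
\omega_1^{L[a]}\le\omega_1^{N[G\cap N]}=\omega_1^N<\lambda=\omega_1^{V[G]}.\qedhere
\]
\end{proof}

The implications obtained so far are collected below.
\[
\begin{array}{ccc}
\mathrm{MM}&\Longrightarrow&\mathrm{CC}+\omega_1<\bb\\[1mm]
&&\Downarrow\\[1mm]
\mathrm{IR}+(\dagger)+\omega_2<\bb&\Longrightarrow&\text{co-$K$-analytic Menger spaces are $\sigma$-compact}\\[1mm]
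&&\Downarrow\\[1mm]
\mathrm{IR}+\omega_1<\bb&\Longleftrightarrow&\text{co-analytic Menger spaces are $\sigma$-compact}
\end{array}
\]

\section{Counterexamples}

It remains to show that $\omega_1<\bb$ is necessary. Both examples below are based on E. Michael's construction \cite{michael} of a Lindel\"of space from a set concentrated on the rationals (see also \cite{lawrence}). The second is essentially his space. In the first, the isolated points are replaced by compact sets in order to obtain projective $\sigma$-compactness.

The Continuum Hypothesis, and with it $\bb=\omega_1$, can be forced without adding reals. Such a forcing preserves co-analytic, projective and $\sigma$-projective determinacy. So none of these axioms, if consistent, rules out the examples.

\begin{example}
\label{ex}
If $\bb=\omega_1$, there is a Lindel\"of projectively $\sigma$-compact (hence Hurewicz) space that has a Polish remainder and is not $\sigma$-compact.
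\end{example}

Let $Z\subseteq(\omega+1)^\omega$ be the compact metrizable space of nondecreasing functions. Let $Q$ be its countable dense subset consisting of the functions that take the value $\omega$, and let $P=Z\setminus Q\subseteq\omega^\omega$. Fix a $\le^*$-increasing unbounded sequence $(f_\alpha)_{\alpha<\omega_1}$ of distinct elements of $P$. Put
\[
C_{\alpha,n}=\{z\in Z:z(k)\ge f_\alpha(k)\text{ for all }k\ge n\}\quad\text{and}\quad D_\alpha=\bigcup_{n\in\omega}C_{\alpha,n}.
\]
Each $C_{\alpha,n}$ is compact, and $D_\alpha\subseteq D_\gamma$ whenever $\gamma\le\alpha$.

Let $I^+=I\cup\{\infty\}$ be the one-point compactification of the discrete space $I=\omega_1\times\omega$. Define
\[
K=(Z\times\{\infty\})\cup\bigcup_{i\in I}(C_i\times\{i\})\quad\text{and}\quad X=K\setminus(P\times\{\infty\}).
\]
The set $K$ is closed in $Z\times I^+$ and $X$ is dense in it, so $X$ has the Polish remainder $P\times\{\infty\}$. For $\gamma<\omega_1$, let $X_\gamma$ be the union of $Q\times\{\infty\}$ and of the sets $C_{\alpha,n}\times\{(\alpha,n)\}$ with $\alpha\le\gamma$ and $n\in\omega$. This is a $\sigma$-compact subset of $X$.

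\emph{Claim 1.} Every $G_\delta$ set $G\subseteq Z$ that includes $Q$ includes $D_\gamma$ for all large $\gamma<\omega_1$.

The set $Z\setminus G$ is a $\sigma$-compact subset of $\omega^\omega$, so it has a $\le^*$-bound $g$. If $z\in D_\gamma\setminus G$, then $f_\gamma\le^*z\le^*g$, which is impossible for large $\gamma$.

\emph{Claim 2.} $X$ is Lindel\"of.

Given an open cover of $X$, choose for each $q\in Q$ an open $U_q\ni q$ in $Z$ and a finite $I_q\subseteq I$ such that $X\cap(U_q\times(I^+\setminus I_q))$ lies in a member of the cover. By Claim 1, some $\gamma<\omega_1$ satisfies $D_\gamma\subseteq\bigcup_qU_q$ and $\bigcup_qI_q\subseteq\gamma\times\omega$. The countably many chosen members cover $X\setminus X_\gamma$, and countably many more cover $X_\gamma$.

\emph{Claim 3.} $X$ is projectively $\sigma$-compact.

Let $u$ map $X$ continuously into a metric space. For $q\in Q$ and $m\in\omega$, choose an open $U_{q,m}\ni q$ and a finite $I_{q,m}\subseteq I$ such that the image of $X\cap(U_{q,m}\times(I^+\setminus I_{q,m}))$ has diameter less than $2^{-m}$. Take $\gamma<\omega_1$ with
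\[
D_\gamma\subseteq\bigcap_m\bigcup_qU_{q,m}\quad\text{and}\quad\bigcup_{q,m}I_{q,m}\subseteq\gamma\times\omega.
\]
Let $\alpha>\gamma$ and $z\in C_{\alpha,n}$. Then $z\in C_{\gamma,n'}$ for some $n'$. For every $m$, the points $(z,(\alpha,n))$ and $(z,(\gamma,n'))$ lie in a common set $U_{q,m}\times(I^+\setminus I_{q,m})$. So $u$ takes the same value at both. Hence $u[X]=u[X_\gamma]$, which is $\sigma$-compact.

\emph{Claim 4.} $X$ is not $\sigma$-compact.

Otherwise, some compact $C\subseteq X$ contains $(f_\alpha,(\alpha,0))$ for all $\alpha$ in an uncountable set $T$. As $Z$ is second countable, there is $\beta\in T$ such that each neighbourhood of $f_\beta$ contains $f_\alpha$ for uncountably many $\alpha\in T$. Since $C$ is closed in $K$, we get $(f_\beta,\infty)\in C$. But this point is not in $X$.

\medskip

In \cite[Question 7.6]{ot} it is asked whether $\sigma$-projective determinacy implies that all continuous images in $\mathbb R$ of Lindel\"of co-$K$-analytic spaces are $\sigma$-projective. That axiom gives $\sigma$-projective sets the perfect set property, so the next example yields a negative answer.

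\begin{example}
If $\bb=\omega_1$, then some Lindel\"of space with a Polish remainder maps continuously onto an uncountable set of reals that contains no Cantor set.
\end{example}

Repeat the definition of $K$ and $X$ with $I=\omega_1$ and $C_\alpha=\{f_\alpha\}$. By Claim 1, every open set including $Q$ contains all but countably many $f_\alpha$, so $X$ is Lindel\"of as in Claim 2. The projection to $Z$, a space that embeds in $\mathbb R$, maps $X$ onto $Q\cup\{f_\alpha:\alpha<\omega_1\}$. If this set contained a Cantor set, it would contain one that misses $Q$. But a closed set missing $Q$ contains only countably many $f_\alpha$.

\medskip

For $K$-analytic remainders we have found the exact consistency strength, but not an equivalence like that of Theorem \ref{exact}.

\begin{prob}
Does $\mathrm{IR}+\omega_1<\bb$ imply that every co-$K$-analytic Menger space is $\sigma$-compact?
\end{prob}

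By Theorems \ref{gdelta-sep} and \ref{cc-sep}, a counterexample requires the failure of Chang's Conjecture, and each of its remainders must have a compact subset that is not $G_\delta$.

\begin{thebibliography}{99}

\bibitem{arh86} A. V. Arhangel'ski\u{\i}, \emph{Hurewicz spaces, analytic sets and fan tightness of function spaces}, Soviet Math. Dokl. \textbf{33} (1986), 396--399.

\bibitem{arh13} A. V. Arhangel'ski\u{\i}, \emph{A generalization of \v Cech-complete spaces and Lindel\"of $\Sigma$-spaces}, Comment. Math. Univ. Carolin. \textbf{54} (2013), 121--139.

\bibitem{fms} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. \textbf{127} (1988), 1--47.

\bibitem{fremlin} D. H. Fremlin, \emph{$K$-analytic spaces with metrizable compacta}, Mathematika \textbf{24} (1977), 257--261.

\bibitem{hur} W. Hurewicz, \emph{\"Uber eine Verallgemeinerung des Borelschen Theorems}, Math. Z. \textbf{24} (1926), 401--421.

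\bibitem{js} H. Judah (J. Ihoda) and S. Shelah, \emph{Souslin forcing}, J. Symbolic Logic \textbf{53} (1988), 1188--1207.

\bibitem{lawrence} L. B. Lawrence, \emph{The influence of a small cardinal on the product of a Lindel\"of space and the irrationals}, Proc. Amer. Math. Soc. \textbf{110} (1990), 535--542.

\bibitem{michael} E. Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. \textbf{69} (1963), 375--376.

\bibitem{moore} J. T. Moore, \emph{Some of the combinatorics related to Michael's problem}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2459--2467.

\bibitem{ot} I. Ongay-Valverde and F. D. Tall, \emph{A new topological generalization of descriptive set theory}, arXiv:2210.05849.

\bibitem{rj} C. A. Rogers and J. E. Jayne, \emph{$K$-analytic sets}, in: Analytic Sets, Academic Press, London, 1980, 1--181.

\bibitem{tall} F. D. Tall, \emph{Definable versions of Menger's conjecture}, arXiv:1607.04781.

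\bibitem{ttt} F. D. Tall, S. Todorcevic and S. Tokg\"oz, \emph{The strength of Menger's conjecture}, arXiv:2006.16000.

\bibitem{tt} F. D. Tall and S. Tokg\"oz, \emph{On the definability of Menger spaces which are not $\sigma$-compact}, arXiv:1607.04688.

\bibitem{nomichael} \emph{The existence of Michael spaces is independent of ZFC}, preprint (2026), arXiv:2612.35402.

\end{thebibliography}

\end{document}
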